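\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\res}{{\rm res}}
\begin{document}
\addtocounter{section}{-1}

\title[Representations without semistable realization]
{Tridiagonal connections on curves and representations
without semistable realization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of A.A. Bolibruch \cite{Bo1} and V.P. Kostov \cite{K},
every irreducible representation of the fundamental group of a punctured
projective line is the monodromy of a Fuchsian system. H. Esnault and
E. Viehweg \cite{EV} carried this over to any smooth projective complex
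curve $X$ with a finite nonempty set of punctures $\Sigma$, the trivial
bundle being replaced by a semistable one. Following \cite{EH}, we say that
an algebraic vector bundle $E$ on $X$ with a connection
$$
\nabla:E\to\Omega^1_X(\log\Sigma)\otimes E
$$
is a {\it realization} of a representation $\rho$ of
$\pi_1(X\setminus\Sigma)$ if its monodromy is isomorphic to $\rho$.
No condition is put on the degree of $E$.

Irreducibility cannot be dropped. Bolibruch discovered this in genus $g=0$
(see \cite{AB}). H. Esnault and C. Hertling (\cite{EH}, theorem 0.1)
then found $n$-dimensional representations without semistable realization
whenever $g=0$, $|\Sigma|\geq3$, $n\geq4$, and whenever $g\geq1$,
$|\Sigma|\geq1$, $n\geq5$. For later work in higher genus see the survey
\cite{Bo2} and the example with four punctures in \cite{VD}. This note gives
a short proof of the theorem of Esnault and Hertling, in a form which also
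covers $n=4$ in positive genus.

\begin{thm}\label{main}
Suppose that the curve $X$ of genus $g$ and the finite nonempty subset
$\Sigma$ satisfy $2g-2+|\Sigma|\geq1$. Then for every $n\geq4$ there is a
representation
$$
\rho:\pi_1(X\setminus\Sigma)\to GL(n,\C)
$$
which has no realization on a semistable bundle.
\end{thm}

We write down one tridiagonal connection on an unstable sum $E$ of $n$ line
bundles, and take its monodromy. The last summand $L$ is invariant, and
$\deg L=\deg E=0$. A lemma of linear algebra shows that every realization
$F$, suitably twisted, satisfies
$$
L\subset F\subset E.
$$
So either $F=E$, or $L$ destabilizes $F$.

The proof in \cite{EH} orders the residue eigenvalues by repeated elementary
transformations and deduces a congruence for the slope. It then needs a
splitting theorem for realizations of direct sums, and five families of
monodromy matrices, which are combined in three cases according to the genus
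and the parity of $n$. None of these steps is needed here. We use only
Riemann--Roch and the classical facts (1.B) and (1.C) below.

The underlying principle is Bolibruch's: if $\rho$ is reducible and each
local monodromy has a single Jordan block, then only a Deligne extension can
be semistable (\cite{AB}; in any genus, \cite{EH}, theorem 1.1). So is the
idea of starting from a connection rather than from monodromy matrices,
which gave his first example, in rank three on $\P^1$ (see \cite{Be} and
\cite{IY}, section 18). In \cite{EH}, section 5, unstable Gau{\ss}--Manin
bundles are used in this way, in rank three and for particular $(X,\Sigma)$.
The shape of our connection is borrowed from opers \cite{BD}. What we add is
the direct argument of section 1 and a construction which works for all
$X$, $\Sigma$ and $n\geq4$ at once. Section 4, which is not needed for
theorem \ref{main}, settles the case $n=3$ in positive genus.

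\section{Bolibruch's obstruction}

We fix some notation and recall two facts.
\begin{list}{}{}
\item[(1.A)] We put $\Omega=\Omega^1_X(\log\Sigma)$ and
$d=\deg\Omega=2g-2+|\Sigma|$. By $(E,\nabla)$ we denote a bundle of rank $n$
with a connection $\nabla:E\to\Omega\otimes E$. For $x\in\Sigma$, we write
$z$ for a local parameter, $E_x$ for the stalk, and $\res_x(\nabla)$ for the
residue, an endomorphism of the fiber $E_x/zE_x$. A coherent subsheaf
$F\subset E$ is {\it invariant} if $\nabla F\subset\Omega\otimes F$.
{\it Unstable} means not semistable.

For $x\in\Sigma$ and an integer $k$, the connection $\nabla$ is logarithmic
on $E(kx)$ too, with residue $\res_x(\nabla)-k$ at $x$. Such a twist affects
neither monodromy nor semistability.

\item[(1.B)] Two realizations of the same representation are isomorphic as
algebraic connections over $X\setminus\Sigma$ (\cite{Del}, II.5.9). Indeed,
a horizontal analytic isomorphism solves a linear system with simple poles,
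so it has polynomial growth at $\Sigma$ and is meromorphic on $X$.

\item[(1.C)] A line bundle of degree $0$ on $X$ has a connection without
poles (see \cite{At}).
\end{list}

Here is the form of Bolibruch's principle which we shall use.

\begin{thm}\label{obs}
Let $(E,\nabla)$ be as in (1.A), with $\res_x(\nabla)$ nilpotent of rank
$n-1$ for all $x\in\Sigma$. Suppose that $E$ is unstable of degree $0$ and
has an invariant line subbundle $L$ of degree $0$.

Then every realization of the monodromy of $\nabla$ is unstable.
\end{thm}

It rests on the following local observation.

\begin{lem}\label{loc}
Suppose that $R=\res_x(\nabla)$ is nilpotent of rank $n-1$. Let $L\subset E$
be an invariant line subbundle, and let $F\subset E$ be an invariant
subsheaf of rank $n$ with $F_x\not\subset zE_x$. Then $L_x\subset F_x$.
\end{lem}

\begin{proof}
Choose $k\geq1$ with $z^kE_x\subset F_x$. Let $\theta$ be the endomorphism
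of the finite-dimensional vector space $V=E_x/z^kE_x$ induced by
$\nabla_{z\partial_z}$. On $z^jE_x/z^{j+1}E_x$ it acts as $R+j$, which is
invertible for $j>0$. Hence $\ker\theta\cap zV=0$. Thus $\ker\theta$ embeds
into $\ker R$ and has dimension at most $1$.

Let $W\subset V$ be the image of $L_x$ or of $F_x$. In both cases
$\theta W\subset W$ and $W\not\subset zV$. As $\theta$ is nilpotent on the
nonzero quotient $W/(W\cap zV)$, it has the eigenvalue $0$ on $W$. So
$\ker\theta$ is a line, contained in both images.

Take $s\in L_x$ whose class spans this line. Then $s\notin zE_x$, so $s$
generates $L_x$, and $s\in F_x+z^kE_x=F_x$.
\end{proof}

\begin{proof}[Proof of theorem \ref{obs}]
Let $F$ be any realization. By (1.B) we identify it with $(E,\nabla)$ over
$X\setminus\Sigma$. For $x\in\Sigma$ let $k_x$ be the largest integer with
$F_x\subset z^{k_x}E_x$. After replacing $F$ by $F(\sum k_x x)$, it is an
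invariant subsheaf of $E$ with $F_x\not\subset zE_x$ for all $x\in\Sigma$.
Lemma \ref{loc} gives
$$
L\subset F\subset E.
$$
If $F=E$, then $F$ is unstable by assumption. Otherwise
$\deg F<0=\deg L$, and $L$ destabilizes $F$.
\end{proof}

\section{A tridiagonal connection}

Assume $d\geq1$ and $n\geq4$. Fix points $p\in\Sigma$ and
$q\in X\setminus\Sigma$, and put
\begin{gather*}
(e_1,\ldots,e_n)=(1,0,-1,0,\ldots,0),\\
L_i=\Omega^{\otimes(-i)}\big((id+e_i)q\big),\qquad
E=L_1\oplus\cdots\oplus L_n.
\end{gather*}
Then $\deg L_i=e_i$. At each point of $\Sigma$ we compute residues with
respect to the local generators $(dz/z)^{\otimes(-i)}$ of the $L_i$.
The connection has three kinds of entries.

\medskip
\noindent
{\bf (2.1)} {\it On the diagonal.} By (1.C), $L_i(-e_ip)$ has a connection
without poles. Twisting it gives a logarithmic connection $\nabla_i$ on
$L_i$ with residue $-e_i$ at $p$ and no other pole.

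\medskip
\noindent
{\bf (2.2)} {\it Below the diagonal.} For $1\leq i<n$ one has
$$
\sHom(L_i,\Omega\otimes L_{i+1})=\sO_X\big((d+e_{i+1}-e_i)q\big),
$$
and $d+e_{i+1}-e_i\geq d-1\geq0$. So the constant function $1$ defines a map
$u_i:L_i\to\Omega\otimes L_{i+1}$, with residue $1$ at every point of
$\Sigma$.

\medskip
\noindent
{\bf (2.3)} {\it Above the diagonal.} For $i=1,2$ the line bundle
$$
\sHom(L_{i+1},\Omega^1_X(p)\otimes L_i)
$$
has degree $2g-1+e_i-e_{i+1}=2g$, so by Riemann--Roch it has a section which
does not vanish at $p$. A suitable multiple is a map
$v_i:L_{i+1}\to\Omega\otimes L_i$ with residue $-\frac12$ at $p$ and residue
$0$ at the other points of $\Sigma$.

\medskip
We extend the $u_i$ and $v_i$ by zero on the other summands and define
$$
\nabla=(\nabla_1\oplus\cdots\oplus\nabla_n)+u_1+\cdots+u_{n-1}+v_1+v_2.
$$

\section{The proof of theorem \ref{main}}

We check that $(E,\nabla)$ from section 2 satisfies the assumptions of
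theorem \ref{obs}. The bundle $E$ has degree $0$ and is destabilized by
$L_1$. Since $n\geq4$, the summand $L_n$ has degree $0$ and is killed by all
$u_i$ and $v_i$, so it is invariant.

At $x\in\Sigma\setminus\{p\}$ the residue is the nilpotent $n\times n$
Jordan block $J_n$, with entries $1$ just below the diagonal. At $p$ it is
$$
\begin{pmatrix}A&0\\ *&J_{n-3}\end{pmatrix},\qquad
A=\begin{pmatrix}-1&-\frac12&0\\ 1&0&-\frac12\\ 0&1&1\end{pmatrix}.
$$
This is nilpotent, because
$$
\det(tI-A)=(t+1)t(t-1)+\tfrac12(t+1)+\tfrac12(t-1)=t^3.
$$
It has rank $n-1$, because deleting the first row and the last column leaves
a triangular matrix with diagonal entries $1$. By theorem \ref{obs}, the
monodromy $\rho$ of $\nabla$ has no semistable realization. \qed

\section{Three-dimensional representations}

The construction also works in rank three, except when $d=1$. For $g=0$ the
first assertion below is due to Bolibruch (see \cite{AB}).

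\begin{thm}\label{three}
If $d\geq2$, some three-dimensional representation of
$\pi_1(X\setminus\Sigma)$ has no semistable realization. If $g=|\Sigma|=1$,
every three-dimensional representation has one.
\end{thm}

\begin{proof}
Let $d\geq2$. We repeat section 2 with $(e_1,e_2,e_3)=(1,-1,0)$. In (2.2)
one now has $d+e_{i+1}-e_i\geq d-2\geq0$. In (2.3) the degree for $i=1$ is
$2g+1$; we choose $v_1$ with residue $-1$ at $p$, and put $v_2=0$. Then
$L_3$ is invariant of degree $0$, and $E$ is unstable of degree $0$.
The residue is
$$
\begin{pmatrix}-1&-1&0\\ 1&1&0\\ 0&1&0\end{pmatrix}
$$
at $p$, and $J_3$ at the other points of $\Sigma$. Both are nilpotent of
rank $2$, so theorem \ref{obs} applies.

Now let $g=1$ and $\Sigma=\{p\}$. Irreducible representations have semistable
realizations by \cite{EV}. So, passing to the dual if necessary, we may
assume that $\rho$ has a one-dimensional subrepresentation. The loop around
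$p$ is a commutator, hence its monodromy has eigenvalues
$1,\lambda,\lambda^{-1}$. Write $\lambda=e^{-2\pi\sqrt{-1}\beta}$, with
$\beta=0$ if $\lambda=1$ and $\beta=\frac12$ if $\lambda=-1$.

There is a realization $(E,\nabla)$ with residue eigenvalues
$0,\beta,-\beta$. For $\lambda\neq-1$ it is a Deligne extension (\cite{Del},
II.5.4). For $\lambda=-1$, start from the Deligne extension with eigenvalues
$0,-\frac12,-\frac12$, and take the kernel of its map onto a one-dimensional
quotient of the fiber at $p$ on which the residue acts by $-\frac12$. This
raises one eigenvalue from $-\frac12$ to $\frac12$.

The degree of a bundle with logarithmic connection is minus the trace of the
residue at $p$, and $0$ is the only integer among $0,\pm\beta$. Thus $E$,
the invariant line subbundle $L$ given by the subrepresentation, the quotient
$Q=E/L$, and any invariant line subbundle of $Q$ all have degree $0$.
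Suppose that $M\subset Q$ is a line subbundle of positive degree. The
$\sO_X$-linear map $M\to\Omega\otimes(Q/M)$ induced by $\nabla$ vanishes, as
its target has degree $1-\deg M\leq0$. So $M$ is invariant, a contradiction.
Hence $Q$ is semistable, and so is $E$, being an extension of semistable
bundles of degree $0$.
\end{proof}

\begin{rem}
Representations of dimension at most two always have a semistable
realization (\cite{EH}, theorem 4.1, for dimension two). Hence for $g\geq1$
an $n$-dimensional representation without semistable realization exists if
and only if $n\geq3$ and $(g,|\Sigma|,n)\neq(1,1,3)$. In particular the
bound $n\geq4$ in theorem \ref{main} cannot be lowered.
\end{rem}

\end{document}
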